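# Effective phase dynamics on all timescales of limit-cycle oscillators driven by weak long-memory noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An effective Langevin equation is proved for the phase of a limit-cycle oscillator driven by Gaussian noise of amplitude $\epsilon$ whose correlation decays as $t^{-\alpha}$, $0<\alpha<1$, $\alpha\ne1/2$. It includes the amplitude degrees of freedom, and its error is bounded uniformly in time. Besides the drift and diffusion known for noise with a finite correlation time, it contains two memory terms, whose coefficients are given by the response of the oscillator to a constant bias. When the phase sensitivity has zero mean, the white-noise description generically fails at explicit times much longer than $\epsilon^{-2}$. The phase then becomes a fractional Brownian motion, passing through a non-Gaussian Rosenblatt regime if $\alpha<1/3$. For symmetric oscillators the Rosenblatt regime appears for $\alpha<1/2$ and never ends.

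**The phase of a noisy oscillator is usually described by a frequency shift and a diffusion coefficient. This presupposes that the noise forgets its past, which flicker-type noise does not. First-order theory predicts that an oscillator is protected from such noise if its phase sensitivity averages to zero. We show that the protection is generally temporary, and we determine how long it lasts and what the phase statistics are afterwards.**

## I. Introduction

Nakao, Teramae, Goldobin and Kuramoto [1] reduced the phase model $\dot\phi=\omega+\epsilon Z(\phi)\xi(t)$ to a white-noise Langevin equation. They expressed its drift and diffusion coefficients through the Fourier coefficients $\tilde Z_\ell$ of the phase sensitivity and the noise spectrum $I(\Omega)$. In particular,
$$D=\epsilon^2\sum_\ell|\tilde Z_\ell|^2I(\ell\omega).$$
Their derivation is formal and assumes exponentially decaying correlations. Goldobin et al. [2] obtained the contribution of the amplitude to the drift, also formally. For white noise, Giacomin, Poquet and Shapira [3] proved the diffusion limit on the timescale $\epsilon^{-2}$ and showed that the drift dominates on longer ones.

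For long-memory noise, $I(0)=\infty$. In first-order theories of oscillator phase noise [4,5], this divergence reaches the phase through $\tilde Z_0$, and waveform symmetry is recommended as a way to remove it. If $\tilde Z_0=0$, the formula for $D$ is finite and suggests ordinary diffusion. The closest rigorous result points the same way: Gomez, Iyer, Le and Novikov [6] proved that the energy of a Hamiltonian oscillator driven by long-memory noise converges to a memoryless diffusion on the timescale $\epsilon^{-2}$.

In this paper we remove the assumption of a finite correlation time for Gaussian noise, and we follow the phase of the full oscillator on all timescales. We find that the memory returns through terms of order $\epsilon^2$ and $\epsilon^3$, at times that an analysis on the scale $\epsilon^{-2}$ cannot reach.

Several ingredients are known. The Rosenblatt process is the classical limit of quadratic functions of long-memory noise [7], and such limits are unstable under perturbations of the function [8]. Quadratic coupling to $1/f$ noise is known to dephase qubits at their optimal points [9]. In those problems the function of the noise is prescribed, whereas here it is generated by the dynamics and involves the phase itself. Our proof uses perturbed test functions [10], as does [6], and Hannan's martingale projections [11]. It also uses the almost additivity of winding numbers, a property underlying central limit theorems for quasimorphisms [12]. The step that gives uniformity in time combines almost additivity with a scale-invariant estimate on the memory of the noise.

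## II. Theory

In this section we state the effective equation and its consequences. The proofs are in the Appendix. We write $\|\cdot\|$ for the root-mean-square norm and $\langle\cdot\rangle$ for the average over a phase $\theta$. The symbol $\lesssim$ hides constants independent of $\epsilon$ and $t$.

### A. Model

Consider
$$\dot X=F(X)+G(X)\,x(t),\qquad x=\epsilon\xi,\tag{1}$$
with smooth vector fields $F,G$ on $\mathbb R^d$. For $x=0$ there is a linearly stable limit cycle of frequency $\omega$, and $X(0)$ is a given point on it. Near the cycle we use the asymptotic phase $\phi$, lifted to $\mathbb R$, and a transverse coordinate $\rho$:
$$\dot\phi=\omega+z(\phi,\rho)x,\qquad \dot\rho=\Lambda(\phi)\rho+q(\phi,\rho)+g(\phi,\rho)x,\qquad q=O(|\rho|^2).\tag{2}$$
These standard coordinates are smooth and $2\pi$-periodic, and they depend smoothly on parameters of $F$ [13]. Absorbing a periodic Lyapunov matrix into $\rho$, we may assume $\rho\cdot\Lambda\rho\le-2\lambda|\rho|^2$ with $\lambda>0$. The phase sensitivity $Z(\phi)=z(\phi,0)$ is assumed nonconstant. The phase model of [1] is the case without $\rho$.

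We call the oscillator *symmetric* if some diffeomorphism preserves $F$ and the cycle and maps $G$ to $-G$. For the phase model, $Z(\phi+\pi)=-Z(\phi)$ is an example.

The noise is $\xi(t)=\int_{-\infty}^tk(t-s)\,dW(s)$, where $W$ is a two-sided Wiener process. Let $C$ be its correlation function and $I(\Omega)=\int C(t)e^{i\Omega t}dt=|\hat k(\Omega)|^2$ its spectrum. Fix $\alpha\in(0,1)$, $\alpha\neq1/2$, and put $\beta=(1+\alpha)/2$. We assume that $k$ is smooth on $[0,\infty)$ and that
$$|k^{(j)}(t)|\lesssim(1+t)^{-\beta-j}\ \ (j\ge0),\qquad t^\beta k(t)\to c_0>0\ \ (t\to\infty),\tag{3}$$
$$I(\Omega)\gtrsim|\Omega|^{\alpha-1}(1+|\Omega|)^{-\nu_0}\quad\text{for some }\nu_0\ge 0.\tag{4}$$
Then $C(t)\sim c_\alpha t^{-\alpha}$, where $c_\alpha=c_0^2\int_0^\infty[s(1+s)]^{-\beta}ds$.

Rare large values of Gaussian noise can eject the state from the basin of the cycle. We therefore clip the forcing in Eq. (1) at a small level $\delta$, independent of $\epsilon$:
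$$x=\max\{-\delta,\min\{\epsilon\xi,\delta\}\}.$$
By the Gaussian tail bound for suprema, this changes the trajectory before time $t$ with probability $\lesssim(1+t)e^{-c/\epsilon^2}$. The limit laws of the Corollary below thus hold for the unclipped oscillator up to times $e^{c'/\epsilon^2}$, for any $c'<c$. The phase model needs no clipping.

### B. Effective coefficients

Let $\Psi(\theta,s)$ be the propagator from $0$ to $s$ of $\dot\rho=\Lambda(\theta+\omega s)\rho$. Define
$$\sigma^2=\sum_{\ell\ne0}|\tilde Z_\ell|^2I(\ell\omega)>0,\qquad v=\int_0^\infty C(s)\Gamma(s)\,ds,\tag{5}$$
$$\Gamma(s)=\langle Z'(\theta+\omega s)Z(\theta)\rangle+\langle\partial_\rho z(\theta+\omega s,0)\cdot\Psi(\theta,s)g(\theta,0)\rangle.\tag{6}$$
Thus $\epsilon^2\sigma^2$ is the diffusion coefficient of [1] without its $\ell=0$ term. The first term of Eq. (6) gives the drift of [1], and the second is the amplitude correction of [2].

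The first term contributes $-\sum_{\ell\ge1}\ell|\tilde Z_\ell|^2\hat I(\ell\omega)$ to $v$, where $\hat I(\Omega)=2\int_0^\infty C(s)\sin\Omega s\,ds$. Since $|C^{(j)}(s)|\lesssim(1+s)^{-\alpha-j}$ for $s\ge0$, integration by parts shows that $\hat I$ is smooth, with bounded derivatives away from $\Omega=0$. The second term of Eq. (6) decays exponentially.

Now apply a small constant bias $a$, replacing $F$ by $F+aG$. Let $\omega(a)$ and $v(a)$ be the frequency and the coefficient (5) of the biased oscillator. Both are smooth in $a$, and $\omega'(0)=\tilde Z_0$. The two memory coefficients are
$$A_\epsilon=\epsilon\,\omega'(0)+\epsilon^3v'(0),\qquad B_\epsilon=\tfrac12\epsilon^2\omega''(0).\tag{7}$$

### C. Effective Langevin equation

Put
$$S_1(t)=\int_0^t\xi\,ds,\qquad S_2(t)=\int_0^t[\xi^2-C(0)]\,ds,$$
$$H_1=1-\frac\alpha2,\qquad H_2=\max\{1-\alpha,\tfrac12\}.$$
Then $\|S_m(t)\|\lesssim t^{H_m}$. If $m\alpha<1$, integrating $m!\,C^m$ gives $\|S_m(t)\|^2\sim V_mt^{2H_m}$, with
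$$V_1=\frac{2c_\alpha}{(1-\alpha)(2-\alpha)},\qquad V_2=\frac{2c_\alpha^2}{(1-\alpha)(1-2\alpha)}.$$
For $\alpha>1/2$ we set $V_2=0$. Let $\gamma=1$ if $\alpha<1/2$, and $\gamma=(2\alpha-1)/(2\alpha+1)$ otherwise.

**Theorem 1.** *For small $\epsilon$, the mean frequency $\bar\omega_\epsilon=\lim_{t\to\infty}\mathbb E\phi(t)/t$ exists and equals $\omega+\epsilon^2v(0)+O(\epsilon^4)$. Let $\psi(t)=\phi(t)-\phi(0)-\bar\omega_\epsilon t$. There is a martingale $M(t)=\int_0^t\mu\,dW$ with $|\mu|\lesssim1$ such that, for all $t\ge0$,*
$$\psi(t)=\epsilon M(t)+A_\epsilon S_1(t)+B_\epsilon S_2(t)+\mathcal E(t),\tag{8}$$
$$\|\mathcal E(t)\|\lesssim\epsilon+\epsilon^{1+\gamma}t^{1/2}+\epsilon^3t^{H_2}+\epsilon^5t^{H_1},\tag{9}$$
$$\Big\|\int_0^t(\mu^2-\sigma^2)\,ds\Big\|+\Big\|\int_0^t\mu\,ds\Big\|\lesssim1+\epsilon t.\tag{10}$$
*For a symmetric oscillator, $A_\epsilon=0$ and the last term in Eq. (9) is absent.*

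By Eq. (10), $M$ behaves at long times as a Brownian motion independent of $W$. The theorem thus gives a precise meaning to the Langevin equation
$$\dot\phi=\bar\omega_\epsilon+\epsilon\sigma\zeta(t)+A_\epsilon\xi(t)+B_\epsilon[\xi(t)^2-C(0)],$$
where $\zeta$ is a white noise independent of $\xi$.

To state the limit laws, let $\mathcal I_m$ be the $m$-fold Wiener–Itô integral. For $m\alpha<1$ define
$$R_m(\tau)=c_0^mV_m^{-1/2}\,\mathcal I_m\Big(\int_0^\tau\prod_{i=1}^m(s-y_i)_+^{-\beta}ds\Big).$$
Then $R_1$ is fractional Brownian motion with index $H_1$, and $R_2$ is the non-Gaussian Rosenblatt process with index $H_2$. Let $R_0$ be a standard Brownian motion independent of both.

**Corollary.** *Assume one of the following:*

- *$(\omega'(0),v'(0))\neq(0,0)$;*
- *the oscillator is symmetric, and either $\omega''(0)\ne0$ or $\alpha>1/2$.*

*Let $\epsilon\to0$ and $T\to\infty$ at arbitrary relative rates. Then*
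$$\operatorname{Var}\phi(T)\sim\Sigma^2:=\epsilon^2\sigma^2T+V_1A_\epsilon^2T^{2H_1}+V_2B_\epsilon^2T^{2H_2}.\tag{11}$$
*If the vector $\Sigma^{-1}(\epsilon\sigma T^{1/2},\sqrt{V_1}A_\epsilon T^{H_1},\sqrt{V_2}B_\epsilon T^{H_2})$ tends to $(w_0,w_1,w_2)$, then*
$$\psi(T\tau)/\Sigma\ \longrightarrow\ w_0R_0(\tau)+w_1R_1(\tau)+w_2R_2(\tau)$$
*in finite-dimensional distributions.*

### D. Hierarchy of timescales

If $\tilde Z_0\ne0$, the second term of Eq. (11) dominates whenever $T\gg1$. If $\tilde Z_0=0$, the competing sizes are $\epsilon T^{1/2}$, $\epsilon^3T^{1-\alpha/2}$ and, for $\alpha<1/2$, $\epsilon^2T^{1-\alpha}$. They cross at
$$T_1=\epsilon^{-2/(1-2\alpha)},\qquad T_2=\epsilon^{-2/\alpha},\qquad T_3=\epsilon^{-4/(1-\alpha)}.$$
All three times are much longer than $\epsilon^{-2}$. For $\tilde Z_0=0$ and $\omega''(0)\neq0$, the Corollary gives the following regimes.

| Oscillator | Exponent | Brownian | Rosenblatt | Fractional Brownian |
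|---|---|---|---|---|
| $v'(0)\ne0$ | $\alpha<1/3$ | $1\ll T\ll T_1$ | $T_1\ll T\ll T_2$ | $T\gg T_2$ |
| $v'(0)\ne0$ | $\alpha>1/3$ | $1\ll T\ll T_3$ | none | $T\gg T_3$ |
| symmetric | $\alpha<1/2$ | $1\ll T\ll T_1$ | $T\gg T_1$ | none |
| symmetric | $\alpha>1/2$ | all $T\gg1$ | none | none |

The Brownian column is the exact range of validity of the white-noise equation of [1]. At $\alpha=1/3$ the three crossover times coincide at $\epsilon^{-6}$, where all three processes contribute if $v'(0)\neq0$.

### E. Fixed noise intensity

The limit $t\to\infty$ can also be taken first.

**Theorem 2.** *Fix a small $\epsilon$, or any $\epsilon$ in the case of the phase model. There is a constant $A^*_\epsilon$ such that*
$$\|\psi(t)-A_\epsilon^*S_1(t)\|=o(t^{H_1}).$$
*If the oscillator is symmetric and $\alpha<1/2$, there is a constant $B_\epsilon^*$ such that*
$$\|\psi(t)-B_\epsilon^*S_2(t)\|=o(t^{H_2}).$$
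*As $\epsilon\to0$, $A_\epsilon^*=A_\epsilon+O(\epsilon^5)$ and $B_\epsilon^*=B_\epsilon+O(\epsilon^3)$.*

In the first three rows of the table, the true phase diffusion coefficient is therefore infinite for every small $\epsilon>0$, although the formula of [1] gives a finite value.

## III. Examples

In this section we evaluate the coefficients analytically for one noise and several oscillators.

### A. Power-law noise

The kernel $k(t)=(1+t)^{-\beta}$ satisfies Eq. (3). It is a mixture of exponentials $e^{-yt}$ with weight proportional to $y^{\beta-1}e^{-y}$. Hence
$$|\operatorname{Im}\hat k(\Omega)|\propto|\Omega|\int_0^\infty\frac{y^{\beta-1}e^{-y}\,dy}{y^2+\Omega^2}\gtrsim\min\{|\Omega|^{\beta-1},|\Omega|^{-1}\},$$
which gives Eq. (4). The correlation is strictly decreasing, so $\hat I(\omega)>0$.

### B. Sinusoidal phase sensitivities

For the phase model, $\omega(a)=\langle(\omega+aZ)^{-1}\rangle^{-1}$. If $\tilde Z_0=0$, then
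$$\omega''(0)=-2\langle Z^2\rangle/\omega<0,$$
so no choice of $Z$ removes both $\omega'(0)$ and $\omega''(0)$.

The Type-I function $Z=1+\cos\phi$ has $\omega'(0)=1$, and its phase is a fractional Brownian motion. The Type-II function $Z=\sin\phi$ is symmetric. For $\alpha<1/2$,
$$\operatorname{Var}\phi(T)\sim\frac{\epsilon^2I(\omega)}2\,T+\frac{\epsilon^4c_\alpha^2}{2\omega^2(1-\alpha)(1-2\alpha)}\,T^{2-2\alpha}.$$
The first term is the prediction of [1]. The second overtakes it at $T\sim T_1$. For spectra close to $1/f$, that is, for small $\alpha$, the exponent of $T_1$ is close to that of the diffusive time $\epsilon^{-2}$.

### C. An asymmetric sensitivity with zero mean

Take $Z=\cos\phi+b\cos2\phi$, and let $Y$ be its zero-mean primitive. The uniformly rotating phase of the biased model is $\phi-(a/\omega)Y(\phi)+O(a^2)$. In that variable the sensitivity is $Z+(a/\omega)(Z'Y-Z^2)+O(a^2)$, where
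$$Z'Y-Z^2=-(1+b^2)-\tfrac94b\cos\phi+\tfrac14b\cos3\phi.$$
Equation (5) then yields
$$\omega'(0)=0,\qquad\omega''(0)=-\frac{1+b^2}\omega,\qquad v'(0)=\frac{9b\,\hat I(\omega)}{8\omega}.$$
For $b\ne0$, $\alpha<1/3$ and the noise of Sec. III A, all three regimes occur in succession.

### D. Stuart–Landau oscillator

The oscillator
$$\dot w=[1+i(\omega+c)]w-(1+ic)|w|^2w+x$$
is symmetric under $w\to-w$. With $\rho=\ln|w|$ and $\phi=\arg w-c\rho$, its values on the cycle are
$$Z=-\sin\phi-c\cos\phi,\qquad\partial_\rho z=(1+c^2)\sin\phi,\qquad g=\cos\phi,\qquad\Lambda=-2.$$
Thus $\Gamma(s)=-\frac12(1+c^2)(1-e^{-2s})\sin\omega s$. By Appendix D, $\omega''(0)/2$ is the Abel integral of $\Gamma$, so
$$B_\epsilon=-\frac{2\epsilon^2(1+c^2)}{\omega(4+\omega^2)}.$$
This is $4/(4+\omega^2)$ times the value given by the phase model. The amplitude therefore affects the long-time variance at leading order, although it does not affect $\sigma^2$.

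## IV. Summary

We extended the effective phase equation of [1] to Gaussian noise of infinite correlation time and to the full oscillator, with an error bound valid at all times. The frequency response $\omega(a)$ and the drift response $v(a)$ determine two memory terms. These fix when ordinary diffusion ends and whether the fluctuations that follow are Gaussian. The relevant thresholds are $\alpha=1/3$ for asymmetric oscillators with zero-mean sensitivity and $\alpha=1/2$ for symmetric ones.

The proof does not cover the borderline $\alpha=1/2$, nor the non-Gaussian and chaotic signals treated formally in [1]. Long-memory versions of those signals, and coupled oscillators, remain to be studied.

## Appendix

### A. Confinement and almost additivity

Choose a small $\delta_0<1/2$. In the tube $|\rho|\le\delta_0$, Eq. (2) gives $d|\rho|/dt\le-\lambda|\rho|+c|x|$. The tube is therefore invariant if $c\delta<\lambda\delta_0$. The variable $r=\rho/\epsilon$ obeys
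$$|r(t)|\lesssim\int_0^te^{-\lambda(t-s)}|\xi(s)|\,ds,$$
so all its moments are bounded uniformly in $t$ and $\epsilon$.

**Lemma 1.** *For small $\delta_0$ and $\delta$, the phase advances of two solutions in the tube with the same forcing differ by at most $8$ over any time interval.*

*Proof.* The differences between the solutions satisfy
$$|\Delta\dot\phi|\le c\delta(|\Delta\phi|+|\Delta\rho|),\qquad\frac d{dt}|\Delta\rho|\le-2\lambda|\Delta\rho|+c(\delta+\delta_0)(|\Delta\phi|+|\Delta\rho|).$$
Hence $\Delta\phi-|\Delta\rho|$ is strictly increasing wherever $\Delta\phi=|\Delta\rho|>0$. Distinct solutions never meet, so the cone $\Delta\phi>|\Delta\rho|$ is forward invariant.

Shift one lift by a multiple of $2\pi$ so that initially $1\le\Delta\phi<1+2\pi$. The pair is then in the cone, and $\Delta\phi$ stays positive. It thus decreases by less than $1+2\pi<8$. Exchanging the solutions gives the other bound. For the phase model, order preservation gives the same conclusion for every $\epsilon$. ∎

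Let $\Phi(s,t)$ be the phase advance over $[s,t]$ of the solution started from the point $X(0)$ at time $s$. It depends only on $\xi|_{[s,t]}$, and Lemma 1 gives
$$|\Phi(s,t')-\Phi(s,t)-\Phi(t,t')|\le8\qquad(s\le t\le t').\tag{12}$$
Taking expectations and applying Fekete's lemma shows that $\bar\omega_\epsilon$ exists and that $|\mathbb E\psi(t)|\le8$.

A symmetry maps a solution driven by $\xi$ to one driven by $-\xi$ with the same phase advance. In the symmetric case, $\Phi$ therefore differs by at most $4$ from its even part in $\xi$. The even part also satisfies Eq. (12).

### B. Correctors

We make the noise Markovian by using its forecast curve, as in Musiela's parametrization of forward rates:
$$\eta_t(y)=\int_{-\infty}^tk(t+y-s)\,dW(s),\qquad y\ge0.$$
Let $E_p$, $p\geq1$, be the Hilbert space with norm
$$|\eta|_p^2=\sum_{j\le p}\int_0^\infty(1+y)^{2j-4}|\eta^{(j)}(y)|^2dy.$$
It contains the constant function $\mathbf 1$, and evaluation at $0$ is bounded on it. For the shift $U_s\eta=\eta(s+\cdot)$ we have
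$$|\partial^jU_s\eta|_p\le(1+s)^{2-j}|\eta|_{p+j},\qquad|U_sk-k(s)\mathbf 1|_p\lesssim(1+s)^{-\beta-1}.\tag{13}$$
The first bound follows by comparing weights, using $1+s+y\le(1+s)(1+y)$. The second follows from Eq. (3), which gives
$$|k(s+y)-k(s)|\lesssim y(1+s)^{-\beta-1},\qquad|k^{(j)}(s+y)|\lesssim(1+s)^{-\beta-1}(1+y)^{1-j}\quad(j\ge1).$$
In particular, $|U_sk|_p$ is square integrable in $s$. Hence $\eta_t$ is a stationary Gaussian process in every $E_p$. It satisfies $d\eta=\eta'\,dt+k\,dW$ and $\xi(t)=\eta_t(0)$.

Let $\mathcal P$ be the algebra of polynomials in $(r,\eta)$ whose coefficients are bounded multilinear forms on $\mathbb R^{d-1}$ and some $E_p$, smooth and periodic in $\phi$. Write $\xi=\eta(0)$ and $\mathcal Af=D_\eta f[\eta']$. At $\epsilon=0$ the generator of $(\phi,r,\eta)$ is $\mathcal L_0=\mathcal D+\mathcal K$, where
$$\mathcal D=\omega\partial_\phi+\Lambda r\cdot\partial_r+\mathcal A,\qquad\mathcal K=\xi\,g(\phi,0)\cdot\partial_r+\tfrac12D_\eta^2[k,k].$$

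**Lemma 2.** *For every $f\in\mathcal P$ there are $\chi,P\in\mathcal P$, with $P$ depending only on $\eta$, such that $\mathcal L_0\chi=P-f$. If $f$ contains only the total degrees $n,n-2,\dots$, the same holds for $\chi$ and $P$.*

*Proof.* It suffices to treat $f$ homogeneous of degree $i$ in $r$ and $j$ in $\eta$. The operator $\mathcal D$ generates
$$\mathcal T_sf=f(\phi+\omega s,\Psi(\phi,s)r,U_s\eta).$$

If $i\ge1$, put $\bar f=0$ and $\chi^0=\int_0^\infty\mathcal T_sf\,ds$. The integral converges in $\mathcal P$, because $\Psi$ and its $\phi$-derivatives decay exponentially while $U_s$ grows polynomially.

If $i=0$, let $\bar f$ be the $\phi$-average of $f$ and put $\tilde f=f-\bar f$. Let $\mathcal J$ be the inverse of $\omega\partial_\phi$ on zero-mean functions. With $J=2j+2$, put
$$\chi^0=-\sum_{l<J}\mathcal J(-\mathcal J\mathcal A)^l\tilde f+\int_0^\infty\mathcal T_s(-\mathcal J\mathcal A)^J\tilde f\,ds.\tag{14}$$
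By Eq. (13), the integrand and its $\phi$-derivatives are $O((1+s)^{2j-J})$ as multilinear forms on $E_{p+J}$, so the integral converges. Applying $\mathcal D$ makes the sum telescope.

In both cases $\mathcal D\chi^0=\bar f-f$, and hence $\mathcal L_0\chi^0=\bar f-f+\mathcal K\chi^0$. The operator $\mathcal K$ strictly lowers $2i+j$, and it changes the total degree by $0$ or $-2$. Induction on $2i+j$, applied to $\mathcal K\chi^0$, completes the proof. ∎

### C. Expansion up to polynomially long times

Fix $N\ge3$. Taylor expansion of Eq. (2) writes the generator as
$$\mathcal L_0+\sum_{j=1}^N\epsilon^j\mathcal L_j+\text{remainder},\qquad\mathcal L_j=\xi z_{j-1}\partial_\phi+(q_{j+1}+\xi g_j)\cdot\partial_r.$$
Here a subscript on $z$, $q$ or $g$ denotes the Taylor term of that degree in $\rho$, evaluated at $r$. The remainder is a first-order operator with coefficients $\lesssim\epsilon^{N+1}(1+|r|+|\xi|)^{N+2}$. This bound includes the clipping, since $|x-\epsilon\xi|\lesssim|\epsilon\xi|^{N+2}$.

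Set $\chi_0=\phi$, and use Lemma 2 to solve successively
$$\mathcal L_0\chi_n=P_n-f_n,\qquad f_n=\sum_{j=1}^n\mathcal L_j\chi_{n-j}.$$
Since $\mathcal L_j$ raises the total degree by $j$, the polynomial $P_n$ contains only the degrees $n,n-2,\dots$. Itô's formula for $\sum_{n=0}^N\epsilon^n\chi_n$ gives
$$\phi(t)-\phi(0)=\omega t+\sum_{n=1}^N\epsilon^n\Big\{\int_0^tP_n(\eta_s)\,ds+\int_0^tD_\eta\chi_n[k]\,dW-[\chi_n]_0^t\Big\}+\epsilon^{N+1}\!\int_0^t\Xi\,ds.\tag{15}$$
The quantities $\chi_n$, $D_\eta\chi_n[k]$ and $\Xi$ have uniformly bounded moments.

At first order, $P_1=\tilde Z_0\xi$, and $\chi_1$ is linear in $\eta$ and independent of $r$. Undoing the integrations by parts in Eq. (14) gives
$$\chi_1(\phi,\eta)=\int_0^\infty[Z(\phi+\omega s)-\tilde Z_0]\,\eta(s)\,ds.\tag{16}$$
This is an improper integral for $\eta=k$ or $\eta=C$, and an Abel integral for $\eta=\mathbf 1$. Thus $\mu_0(\phi)=\chi_1(\phi,k)$ satisfies $\langle\mu_0\rangle=0$ and, by Parseval's identity, $\langle\mu_0^2\rangle=\sigma^2$.

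**Lemma 3.** *Let $P\in\mathcal P$ depend only on $\eta$, and put $p(u)=\mathbb EP(\eta_0+u\mathbf 1)$. Let $S_m(t)=\int_0^t{:}\xi^m{:}\,ds$, where the colons denote Wick powers. Then*
$$\Big\|\int_0^tP(\eta_s)\,ds-\sum_{m\ge0}\frac{p^{(m)}(0)}{m!}S_m(t)\Big\|\lesssim t^{1/2}.$$

*Proof.* By Stroock's formula [14], the $m$th Wiener chaos kernel of $P(\eta_0)$, at times $-s_1,\dots,-s_m$, is
$$\frac1{m!}\,\mathbb ED^mP(\eta_0)[U_{s_1}k,\dots,U_{s_m}k].$$
Replacing each $U_sk$ by $k(s)\mathbf 1$ gives the kernel of $p^{(m)}(0){:}\xi^m{:}/m!$. By Eq. (13), the error is
$$\lesssim\sum_i(1+s_i)^{-1}\prod_j(1+s_j)^{-\beta}.$$
The covariance of the error at lag $\tau$ is therefore bounded by a constant times
$$\int_0^\infty(1+s)^{-\beta}(1+s+\tau)^{-\beta-1}ds\lesssim(1+\tau)^{-2\beta}.$$
This is integrable in $\tau$, since $2\beta>1$. ∎

For $m\ge2$ we have $\|S_m(t)\|\lesssim t^{H_2}$, because $|C(\tau)|^m\lesssim(1+\tau)^{-2\alpha}$.

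### D. Identification of the coefficients

Let $p_n(u)=\mathbb EP_n(\eta_0+u\mathbf 1)$, a polynomial with the parity of $n$. The process $\eta_t+u\mathbf 1$ obeys the same equation as $\eta_t$. Hence Eq. (15) also holds for the noise $\xi+u$. Taking expectations and letting $t\to\infty$ gives the mean frequency
$$\bar\omega_\epsilon(u)=\omega+\sum_{n=1}^N\epsilon^np_n(u)+O(\epsilon^{N+1}).\tag{17}$$

To compute $p_2$, use the stationary $\mathcal L_0$-process. In it, $\phi$ is uniform and independent of the noise, and
$$r(t)=\int_0^\infty\Psi(\phi(t-s),s)\,g(\phi(t-s),0)\,\xi(t-s)\,ds.$$
Under this law $\mathbb E\mathcal L_0\chi_2=0$. So $p_2(0)$ is the mean of
$$f_2=\xi\,r\cdot\partial_\rho z(\phi,0)+\xi Z\,\partial_\phi\chi_1.$$
Since $\mathbb E[\xi(0)\eta_0(s)]=C(s)$, Eq. (16) gives $p_2(0)=v$. The same calculation with $\xi+u$ gives
$$p_2(u)=v+u^2\int_0^\infty\Gamma\,ds,$$
with the integral taken in the Abel sense.

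We can also regard the system forced by $\epsilon(\xi+u)$ as the oscillator $F+aG$, with $a=\epsilon u$, forced by $x-a$. This forcing satisfies
$$|x-a|\le\epsilon|\xi|,\qquad|x-a-\epsilon\xi|\lesssim\epsilon^{N+2}(1+|\xi|)^{N+2},$$
and the initial point is within $O(\epsilon)$ of the new cycle. The derivation of Eq. (15) therefore applies, uniformly in small $a$. The two phase coordinates differ by a bounded function, so they have the same mean frequency. Odd orders vanish by parity, and we obtain
$$\bar\omega_\epsilon(u)=\omega(\epsilon u)+\epsilon^2v(\epsilon u)+O(\epsilon^4).$$
Comparison with Eq. (17) yields
$$p_1'(0)=\omega'(0),\qquad p_2''(0)=\omega''(0),\qquad p_3'(0)=v'(0).$$
Parity gives $p_2'(0)=p_4'(0)=0$. In the symmetric case $\bar\omega_\epsilon(u)$ is even in $u$, so $p_n'(0)=0$ for every $n$.

Now insert Lemma 3 into Eq. (15). Use $P_1=\tilde Z_0\xi$, the bound $\deg P_2\le2$, and Eq. (17) at $u=0$. This gives
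$$\Big\|\psi(t)-\epsilon\int_0^t\mu_0(\phi)\,dW-A_\epsilon S_1-B_\epsilon S_2\Big\|\lesssim\epsilon+\epsilon^2t^{1/2}+\epsilon^3t^{H_2}+\epsilon^5t^{H_1}+\epsilon^{N+1}t.\tag{18}$$
The term $\epsilon^5t^{H_1}$ is absent in the symmetric case. For any $K$, choosing $N\ge K$ proves Eq. (9) for $t\le\epsilon^{-K}$. The next two subsections remove this restriction.

### E. Functions of the noise on a block

Let $L\ge1$, and let $\mathcal F_t$ be generated by the increments of $W$ up to time $t$. Define the mutually orthogonal projections
$$\Pi_i=\mathbb E[\,\cdot\,|\mathcal F_{(i+1)L}]-\mathbb E[\,\cdot\,|\mathcal F_{iL}].$$

**Lemma 4.** *Let $Y$ be a centered square-integrable function of $\xi|_{[0,L]}$, and let $Y_j$ be its shift by $jL$. Take $m=1$ in general; if $Y$ is even in $\xi$, one may take $m=2$. With constants independent of $L$ and $Y$,*
$$\|\Pi_{-i}Y\|\lesssim(1+i)^{-(1+m\alpha)/2}\|Y\|\quad(i\ge0),\qquad\Big\|\sum_{j<n}Y_j\Big\|\lesssim n^{H_m}\|Y\|.\tag{19}$$
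*If $m\alpha<1$, there is a number $c(Y)$ such that*
$$\Big\|\sum_{j<n}Y_j-c(Y)S_m(nL)\Big\|=o(n^{H_m}).$$

*Proof.* **Step 1: a pointwise bound.** Extend $k$ by zero to negative times. Let $\mathcal H\subset L^2(\mathbb R)$ be the closure of the set of kernels
$$h(s)=\int f(t)k(t-s)\,dt,\qquad f\in C_c^\infty(0,L).$$
Their Wiener integrals span the Gaussian space of $\xi|_{[0,L]}$, and $\|h\|_2^2=(2\pi)^{-1}\int|\hat f|^2I\,d\Omega$.

Suppose that $w$ is supported in $(-L,2L)$ and that $|w^{(j)}|\lesssim bL^{-j}$ for all $j$. Then $|\hat w(\Omega)|\lesssim bL(1+L|\Omega|)^{-J}$ for every $J$. Parseval's identity, the Cauchy–Schwarz inequality and Eq. (4) give
$$\Big|\int fw\Big|^2\lesssim\|h\|_2^2\int\frac{|\hat w|^2}I\,d\Omega\lesssim b^2L^\alpha\|h\|_2^2.\tag{20}$$

Let $\Theta\in C_c^\infty(-1,2)$ equal $1$ on $[0,1]$. For $s\le-2L$, take $w(t)=\Theta(t/L)k(t-s)$ and $b=|s|^{-\beta}$. We obtain
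$$h(s)^2\lesssim L^\alpha|s|^{-1-\alpha}\|h\|_2^2.$$
Let $Q_i$ be the operator on $\mathcal H$ with quadratic form $\int_{-\infty}^{-iL}h^2$. For $i\ge3$ it follows that, in operator norm and uniformly in $L$,
$$\|Q_i\|\le\|Q_{i-1}\|\lesssim i^{-\alpha},\qquad\|Q_{i-1}-Q_i\|\lesssim i^{-1-\alpha}.$$

**Step 2: the projections.** Expand $Y=\sum_{l\ge m}\mathcal I_l(f_l)$ with $f_l\in\mathcal H^{\otimes l}$. Conditioning on $\mathcal F_t$ restricts each kernel to times before $t$ [14]. Hence
$$\|\Pi_{-i}Y\|^2=\sum_{l\ge m}l!\,\big(f_l,(Q_{i-1}^{\otimes l}-Q_i^{\otimes l})f_l\big).\tag{21}$$
By telescoping, the operator in the $l$th term has norm at most $l(ci^{-\alpha})^{l-1}ci^{-1-\alpha}$. Once $ci^{-\alpha}\le1/2$, this is $\lesssim i^{-1-m\alpha}$ uniformly in $l\ge m$. For the remaining $i$, use $\|\Pi_{-i}Y\|\le\|Y\|$. This proves the first bound in Eq. (19).

**Step 3: the sum.** Put $\nu=(1+m\alpha)/2$. Orthogonality gives
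$$\Big\|\sum_{j<n}Y_j\Big\|^2\lesssim\|Y\|^2\sum_{i<n}\Big(\sum_{j=\max(i,0)}^{n-1}(1+j-i)^{-\nu}\Big)^2.$$
If $\nu<1$, the inner sum is $\lesssim n^{1-\nu}$ for $i\ge-n$ and $\lesssim n|i|^{-\nu}$ for $i<-n$. The total is then $\lesssim n^{3-2\nu}=n^{2H_m}$. If $\nu>1$, Young's inequality bounds the total by $O(n)$.

**Step 4: the leading term.** Now fix $L$. Apply Eq. (20) to $\Theta(t/L)$ and to $\Theta(t/L)[k(t-s)-k(-s)]$. This shows that $\varkappa(h)=\int f$ extends to a bounded functional on $\mathcal H$, and that
$$h(s)=\varkappa(h)k(-s)+O(|s|^{-\beta-1})\|h\|_2\qquad(s\to-\infty).$$
Consequently $Q_i$ and $Q_{i-1}-Q_i$ are multiples of $\varkappa\otimes\varkappa$, up to errors $o(i^{-\alpha})$ and $o(i^{-1-\alpha})$ respectively.

The functional $\varkappa^{\otimes m}$ takes the value $L$ on the kernel of $S_m(L)$. Choose $c(Y)$ so that it annihilates the $m$th kernel of $Y-c(Y)S_m(L)$. For this variable, the term $l=m$ in Eq. (21) is $o(i^{-1-m\alpha})$. The higher terms sum to $O(i^{-1-(m+1)\alpha})$. Step 3 then gives $o(n^{H_m})$. ∎

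### F. Proof of Theorem 1

Take $m=2$ in the symmetric case and $m=1$ otherwise. In the symmetric case, replace $\Phi$ by its even part, at the cost of a bounded error. Write $t=nL+t'$ with $n\ge1$ and $0\le t'<L$. Put $\Phi_j=\Phi(jL,(j+1)L)$, and let a superscript $\circ$ denote centering.

For the dyadic interval $[j2^iL,(j+1)2^iL]$, $i\ge1$, let $\Delta_{ij}$ be the value of $\Phi$ on it minus the values on its two halves. By Eq. (12), $|\Delta_{ij}|\le8$. The interval $[0,nL]$ is a union of at most $1+\log_2n$ dyadic intervals. Subdividing each of them down to length $L$ gives
$$\Phi(0,t)=\sum_{j<n}\Phi_j+\Phi(nL,t)+\sum_{i\ge1}\ \sum_{j<\lfloor n/2^i\rfloor}\Delta_{ij}+O(1+\log n).$$
Lemma 4, with block length $2^iL$, bounds the centered inner sum by $O((n/2^i)^{H_m})$. This is summable over $i$. Since $|\mathbb E\psi|\le8$, we obtain, uniformly in $L$,
$$\Big\|\psi(t)-\sum_{j<n}\Phi_j^\circ-\Phi(nL,t)^\circ\Big\|\lesssim n^{H_m}.\tag{22}$$

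Now take $L=\epsilon^{-K}$ with $K\ge10$ large, depending only on $\alpha$. Let $\phi^\flat$ be the phase of the solution restarted from $X(0)$ at each time $jL$, and put $\mu=\mu_0(\phi^\flat)$. For $t\le L$, Eq. (9) follows from Eq. (18).

For $t>L$, let $M_j$ and $S_{1,j},S_{2,j}$ denote increments over block $j$. Put
$$Y_j=\Phi_j^\circ-A_\epsilon S_{1,j}-B_\epsilon S_{2,j},\qquad e_j=Y_j-\epsilon M_j.$$
The variables $Y_j$ are of the type considered in Lemma 4. By Eq. (22), $\mathcal E(t)$ equals $\sum_{j<n}e_j$, plus the error on the last incomplete block, plus $O(n^{H_m})$. The errors on single blocks are bounded by Eq. (18), up to $O(1)$.

**Case $m\alpha<1$.** Put $b=\epsilon^5$ if $m=1$, and $b=\epsilon^3$ if $m=2$. We have $H_m>1/2$ and $H_1>H_2$. For large $K$, Eq. (18) therefore bounds both $\|Y_0\|$ and the error on the last block by $O(bL^{H_m})$. Lemma 4 gives
$$\Big\|\sum_{j<n}Y_j\Big\|\lesssim bt^{H_m}.$$
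For $t\ge L$ and large $K$, we also have $\epsilon\|M(nL)\|\lesssim\epsilon t^{1/2}\le bt^{H_m}$ and $n^{H_m}\le bt^{H_m}$. This proves Eq. (9).

**Case $m=2$, $\alpha>1/2$.** Here $\|e_0\|\lesssim\epsilon^2L^{1/2}$ and $\|Y_0\|\lesssim\epsilon L^{1/2}$. For $i\ge1$ we have $\Pi_{-i}M_0=0$, so $\Pi_{-i}e_0=\Pi_{-i}Y_0$. Lemma 4 gives
$$\|\Pi_{-i}e_0\|\lesssim\epsilon L^{1/2}\min\{\epsilon,(1+i)^{-1/2-\alpha}\}\qquad(i\ge0).$$
Write $\sum_je_j=\sum_{i\ge0}\sum_j\Pi_{j-i}e_j$. For fixed $i$ the terms are orthogonal, so
$$\Big\|\sum_{j<n}e_j\Big\|\le n^{1/2}\sum_{i\ge0}\|\Pi_{-i}e_0\|\lesssim\epsilon^{1+\gamma}t^{1/2}.$$
The other errors are $O(\epsilon^2t^{1/2})$. This again proves Eq. (9).

Finally, for a smooth zero-mean periodic function $f$, Eq. (2) gives
$$\frac d{dt}(\mathcal Jf)(\phi)=f(\phi)\,(1+zx/\omega).$$
Integrating over each block yields $\|\int_0^tf(\phi^\flat)\,ds\|\lesssim1+t/L+\epsilon t$. The choices $f=\mu_0$ and $f=\mu_0^2-\sigma^2$ prove Eq. (10). ∎

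### G. Proofs of the Corollary and Theorem 2

**Corollary.** Under either hypothesis, every term of Eq. (9) at $t=T\tau$ is $o(\Sigma)$. For $\alpha>1/2$, so is $\|B_\epsilon S_2(T\tau)\|$.

Put $W^T(\tau)=T^{-1/2}W(T\tau)$. For $m\alpha<1$, the variable $T^{-H_m}S_m(T\tau)$ is the $m$-fold integral, with respect to $W^T$, of
$$\int_0^\tau\prod_iT^\beta k(T(s-y_i))\,ds.$$
By Eq. (3) and dominated convergence, this kernel converges in $L^2$ to that of $\sqrt{V_m}R_m(\tau)$.

Take compactly supported step functions $f_1,f_2$, with $f_1=0$ at negative times, and put
$$\mathcal M=T^{-1/2}\int[f_1(s/T)\mu(s)+f_2(s/T)]\,dW(s).$$
Its quadratic variation $[\mathcal M]$ is bounded. By Eq. (10), it tends in $L^2$ to $\sigma^2\|f_1\|_2^2+\|f_2\|_2^2$. The identity $\mathbb E\exp(i\mathcal M+[\mathcal M]/2)=1$ then shows that $(T^{-1/2}M(T\cdot),W^T)$ converges in finite-dimensional distributions to $(\sigma R_0,W)$, with independent components.

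Multiple integrals can be approximated in $L^2$ by polynomials in finitely many increments of $W^T$, uniformly in $T$. The convergence is therefore joint with that of the rescaled $S_m$, and Eq. (8) gives the limit law.

The rescaled main terms have bounded fourth moments, by the Burkholder inequality and Gaussian hypercontractivity. Their limits are uncorrelated. Equation (11) follows along every subsequence on which the weights converge, and hence in general. ∎

**Theorem 2.** Take $m=1$ for the first assertion and $m=2$ for the second. Equation (22) uses only Lemmas 1 and 4, so for the phase model it holds at any $\epsilon$. Combining it with the last part of Lemma 4 gives, for each $L$, a number $c_L$ such that
$$\limsup_{t\to\infty}t^{-H_m}\|\psi(t)-c_LS_m(t)\|\lesssim L^{-H_m}.$$
Since $\|S_m(t)\|\sim\sqrt{V_m}\,t^{H_m}$, it follows that $|c_L-c_{L'}|\lesssim L^{-H_m}+L'^{-H_m}$. Thus $c_L$ converges as $L\to\infty$, and its limit is the required constant. Dividing Eq. (8) by $t^{H_m}$ and letting $t\to\infty$ gives the stated expansions of $A^*_\epsilon$ and $B^*_\epsilon$. ∎
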